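\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}

\title{Colding--Minicozzi Entropy in Complete Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We associate to every complete Riemannian manifold a canonical kernel, and hence an entropy, that is monotone along mean curvature flow with no error term. This holds in all dimensions and codimensions, for Brakke flows, under either one of two sharp conditions at infinity. The kernel is the infimum of all weights for which the local form of Huisken's formula holds. In hyperbolic space it is the heat kernel used by Bernstein. In the sphere it is an explicit function that differs from the heat kernel. We also prove sharp comparison theorems for curvature bounds of either sign and characterize the kernel as the fundamental solution of a fully nonlinear heat equation.
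\end{abstract}
\maketitle

\section{Introduction}
The entropy of an $n$-dimensional submanifold $\Sigma\subset\Real^{n+k}$, as defined by Colding and Minicozzi \cite{CM}, is
$$
\lambda[\Sigma]=\sup_{\mathbf{x}_0,\ \tau>0}\int_\Sigma G(\tau,|\mathbf{x}-\mathbf{x}_0|)\,dVol_\Sigma,\qquad G(\tau,\rho)=(4\pi\tau)^{-\frac n2}e^{-\frac{\rho^2}{4\tau}}.
$$
Huisken's formula \cite{Huisken} shows that it cannot increase under mean curvature flow. Bernstein \cite[Theorem 1.1]{Bernstein} found that, for $n\leq3$ and flows of exponential volume growth, the same is true in $\mathbb{H}^{n+k}$ once $G$ is replaced by the heat kernel of $\mathbb{H}^n$. Zhang \cite{Zhang} removed the restriction on $n$, and Bernstein and Bhattacharya \cite{BB} extended the result to Cartan--Hadamard manifolds.

Here we extend it to manifolds of arbitrary topology whose curvature may have either sign. Throughout, $n,k\geq1$ and $(M,g)$ is a complete connected Riemannian manifold of dimension $n+k$. Given $p_0\in M$, we write $\rho=\dist(\cdot,p_0)$ and $B_R=\set{\rho<R}$. Call a positive $C^2$ function $\Psi(\tau,p)$ on $(0,\infty)\times M$ a \emph{Huisken weight} centered at $p_0$ if it has the following two properties. First, for every smooth mean curvature flow $\Sigma_t$ of closed $n$-dimensional submanifolds, every smooth $u\geq0$ on the flow and all $t_0>t$,
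\begin{equation}\label{W1}
\frac{d}{dt}\int_{\Sigma_t}u\,\Psi(t_0-t,\cdot)\,dVol_{\Sigma_t}\leq\int_{\Sigma_t}\Big(\frac{du}{dt}-\Delta_{\Sigma_t}u\Big)\Psi(t_0-t,\cdot)\,dVol_{\Sigma_t}.
\end{equation}
This is the usual local form of Huisken's formula; see \cite{Ecker}. Second, for every $L>0$,
\begin{equation}\label{W2}
\liminf_{\tau\downarrow0}\ \inf_{\rho\leq L\sqrt\tau}\ \frac{\Psi(\tau,\cdot)}{G(\tau,\rho)}\geq1.
\end{equation}
Each such weight bounds Gaussian densities from above, and a smaller weight gives a better bound. We therefore set
$$
K_M(\tau,p;p_0)=\inf\set{\Psi(\tau,p):\Psi\mbox{ is a Huisken weight centered at }p_0}
$$
and $\Phi_M^{t_0,p_0}(t,p)=K_M(t_0-t,p;p_0)$. The \emph{entropy} of a Radon measure $\mu$ on $M$ is
$$
\lambda_M[\mu]=\sup_{p_0\in M,\ \tau>0}\int K_M(\tau,p;p_0)\,d\mu(p),
$$
and $\lambda_M[\Sigma]$ is the entropy of the volume measure of $\Sigma$. Our main result is the following.

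\begin{thm}\label{MainThm}
For every $M$ and $p_0$, the function $K_M=K_M(\cdot,\cdot;p_0)$ is finite, positive and upper semicontinuous. For each $\epsilon>0$ it satisfies
\begin{equation}\label{GaussEqn}
|K_M-G(\tau,\rho)|\leq\epsilon\,(G(\tau,\rho)+1)\quad\mbox{on $M$, for all small $\tau$.}
\end{equation}
Let $\set{\mu_t}_{t\in[0,T)}$ be an $n$-dimensional Brakke flow in $M$, and suppose that at least one of the following holds:
\begin{enumerate}[(a)]
\item For each $T'<T$ there is a $C$ so that $\int_0^{T'}\mu_t(B_R)\,dt\leq Ce^{CR^2}$ for all $R$.
\item The sectional curvature of $M$ is at least $-C(1+\rho^2)$ for some $C$.
\end{enumerate}
Then, for all $p_0\in M$ and $t_0>0$, the function
$$
t\mapsto\int\Phi_M^{t_0,p_0}(t,p)\,d\mu_t(p)\in[0,\infty]
$$
is non-increasing on $[0,\min\set{t_0,T})$. In particular, $\lambda_M[\mu_t]$ is non-increasing.
\end{thm}

Thus nothing is assumed about $M$ if the flow is compact, and nothing is assumed about the flow if $M$ is closed or is hyperbolic space. For flows of bounded mass, \eqref{GaussEqn} shows that the limit of the monotone quantity as $t\uparrow t_0\leq T$ is the Gaussian density.

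\begin{rem}
The exponent $2$ is optimal in both (a) and (b). The examples are of a known type; compare \cite{IlmanenManifold,BB}. Give $\Real^{n+1}$ a metric $d\rho^2+h(\rho)^2g_{\mathbb{S}^n}$ with $h=\exp(\rho^{2+\epsilon})$ for large $\rho$. For small $t>0$ the spheres $\rho=(n\epsilon(2+\epsilon)t)^{-1/\epsilon}$ move by mean curvature, and together with $\mu_0=0$ they form a Brakke flow. No positive weight is monotone along this flow, although $\mu_t(B_R)\leq C\exp(nR^{2+\epsilon})$ and $\sec\geq-C(1+\rho^{2+2\epsilon})$.
\end{rem}

The kernel can be computed in every simply connected space form. For $\kappa\leq0$, let $R_\kappa=\infty$ and let $K_{n,\kappa}(\tau,\rho)$ be the heat kernel of the $n$-dimensional simply connected space form of curvature $\kappa$. For $\kappa=1$ and $\rho\leq\pi$, let
\begin{equation}\label{SphereKernelEqn}
K_{n,1}(\tau,\rho)=\min_{\omega}\Big(\frac{\omega}{4\pi\sinh\omega\tau}\Big)^{\frac n2}\exp\Big(\frac{\omega(\cos\rho-\cosh\omega\tau)}{2\sinh\omega\tau}+\frac{(\omega^2+n^2)\tau}{4}\Big),
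\end{equation}
where $\omega$ is real or imaginary with $\omega^2>-\pi^2/\tau^2$. For $\rho>\pi$ put $K_{n,1}(\tau,\rho)=K_{n,1}(\tau,\pi)$. For general $\kappa>0$, let $R_\kappa=\pi/\sqrt\kappa$ and $K_{n,\kappa}(\tau,\rho)=\kappa^{n/2}K_{n,1}(\kappa\tau,\sqrt\kappa\rho)$.

\begin{thm}\label{CompThm}
Let $\kappa\in\Real$ and $p_0\in M$.
\begin{enumerate}
\item Suppose that the injectivity radius at $p_0$ is at least $R_\kappa$ and that $\sec\leq\kappa$ on $B_{R_\kappa}$. Then $K_M\leq K_{n,\kappa}(\tau,\rho)$. Moreover, $\int K_{n,\kappa}(t_0-t,\rho)\,d\mu_t$ is itself non-increasing along any Brakke flow for which (a) or (b) holds.
\item If $\Ric\geq(n+k-1)\kappa g$, then $K_M\geq K_{n,\kappa}(\tau,\rho)$. In particular, $K_M=K_{n,\kappa}(\tau,\rho)$ in the simply connected space form of curvature $\kappa$.
\item For a smooth mean curvature flow of closed submanifolds of $M=\mathbb{S}^{n+k}$, the derivative of $\int_{\Sigma_t}\Phi_M^{t_0,p_0}$ vanishes at time $t$ if and only if $\Sigma_t$ is a minimal submanifold of the distance sphere $\set{\cos\rho=e^{-n(t_0-t)}}$.
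\end{enumerate}
\end{thm}

For $M=\mathbb{H}^{n+k}$ we recover the monotonicity of \cite{Bernstein,Zhang}, now with no hypothesis on volume growth, and find that their weight is optimal. For $\kappa\leq0$, the monotonicity in (1) was proved in \cite{BB} for smooth flows, assuming both exponential volume growth and a lower Ricci bound along the flow. The case $\kappa>0$ of (1) applies at every point of every manifold once $\kappa$ is large, and it is how we construct weights in general.

\begin{rem}
In $\mathbb{S}^{n+k}$ the heat kernel of $\mathbb{S}^n$ does not give a monotone quantity. Along the round spheres that shrink to $p_0$ at time $t_0$, its integral tends to $1$ as $t\to-\infty$ and to $\lambda[\mathbb{S}^n]>1$ as $t\uparrow t_0$. By (3), these spheres give equality for $K_{n,1}$.
\end{rem}

\begin{rem}
The functions $u$ in \eqref{W1} are needed for there to be an optimal weight. In $\Real^{n+k}$ each function $e^{\mathbf{v}\cdot\mathbf{x}}G(\tau,|\mathbf{x}|)$ satisfies \eqref{W2}, and \eqref{W1} with $u=1$; compare \cite{ZhuMoving}. The infimum of these functions vanishes for $\mathbf{x}\neq0$.
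\end{rem}

Several other versions of Huisken's formula are known in curved spaces. Hamilton \cite{Hamilton} proved that $\tau^{k/2}$ times the heat kernel of a closed manifold gives a monotone quantity when $\sec\geq0$ and $\nabla\Ric=0$. In general closed manifolds his formula has error terms. Sun \cite{Sun} based an entropy on this weight, which, unlike $K_M$, is unbounded as $\tau\to\infty$. Mramor \cite{Mramor} obtained an almost monotone entropy from an isometric embedding into Euclidean space. Zhu \cite{ZhuThesis} showed that the Euclidean entropy is monotone for flows in the round sphere. The functions minimized in \eqref{SphereKernelEqn} are multiples of Euclidean Gaussians restricted to the sphere, so Zhu's construction is the closest precedent for $K_{n,1}$.

We next characterize $K_M$ by an equation. For a symmetric bilinear form $A$, let $\Pn(A)=\max_P\tr_PA$, where $P$ ranges over $n$-planes. This is the sum of the $n$ largest eigenvalues of $A$. The operator $\Pn(\nabla^2f)$ is known as a truncated Laplacian; see \cite{AB} for related evolution equations in Euclidean space.

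\begin{thm}\label{PDEThm}
If $M$ satisfies (b), then $K_M$ is continuous in $(\tau,p)$ and $f=\log K_M$ is a viscosity solution of
\begin{equation}\label{PDE}
\partial_\tau f=\Pn(\nabla^2f)+|\nabla f|^2.
\end{equation}
It is the only viscosity solution for which $e^f$ satisfies \eqref{GaussEqn} and is bounded on $[\tau_0,\infty)\times M$ for each $\tau_0>0$.
\end{thm}

We do not know whether $K_M$ is continuous without (b), and we do not determine the equality case of Theorem \ref{MainThm} for general $M$. Theorem \ref{PDEThm} shows that $K_M$ can be much smaller than the kernel of \cite{BB}, even in a Cartan--Hadamard manifold; see Remark \ref{ProductRem}.

Finally, Bernstein \cite{Bernstein} identified the entropy of an asymptotically regular minimal submanifold of hyperbolic space with the normalized conformal volume of its ideal boundary. In a closed manifold the corresponding quantity is the volume.

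\begin{thm}\label{MinimalThm}
If $M$ is closed, then there is a constant $\vartheta_n(M)\in(0,\infty)$ so that every closed $n$-dimensional submanifold $\Sigma\subset M$ satisfies
$$
\lambda_M[\Sigma]\geq\vartheta_n(M)Vol(\Sigma),
$$
with equality when $\Sigma$ is minimal. One has $\vartheta_n(\mathbb{S}^{n+k})=(\frac{n}{2\pi e})^{n/2}=\lambda[\mathbb{S}^n]/Vol(\mathbb{S}^n)$.
\end{thm}

\section{Properties of the model kernels}
Let $\ct_\kappa(r)$ be $\sqrt\kappa\cot(\sqrt\kappa r)$, $1/r$ or $\sqrt{-\kappa}\coth(\sqrt{-\kappa}r)$, according to the sign of $\kappa$. For $\kappa\leq0$, the function $w=K_{n,\kappa}(\tau,r)$ decreases in $r$ (see \cite{DM}) and solves
\begin{equation}\label{HeatEqn}
w_\tau=w_{rr}+(n-1)\ct_\kappa(r)w_r.
\end{equation}
It also satisfies
\begin{equation}\label{ZhangEqn}
(\log w)_{rr}\geq\ct_\kappa(r)(\log w)_r.
\end{equation}
This is an identity when $\kappa=0$. When $\kappa<0$ it is \cite[Proposition 2.1]{Bernstein} for $n\leq3$ and \cite[Theorem 1.1]{Zhang} for all $n$.

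For $\kappa>0$, we show that $w=K_{n,\kappa}$ instead solves the first order equation
\begin{equation}\label{HJEqn}
w_\tau=n\ct_\kappa(r)w_r+\frac{w_r^2}{w},\qquad r<R_\kappa.
\end{equation}
By scaling we may take $\kappa=1$. Write $\sigma=\cos r$ and $z=\omega^2>-\pi^2/\tau^2$, and set
$$
c=\cosh(\sqrt z\tau),\qquad q=\frac{\sinh(\sqrt z\tau)}{\sqrt z}=\tau\prod_{j\geq1}\Big(1+\frac{z\tau^2}{\pi^2j^2}\Big).
$$
These functions are analytic in $(\tau,z)$ and satisfy
$$
q>0,\quad q_z>0,\quad q_\tau=c,\quad c_\tau=zq,\quad c_z=\tfrac12\tau q,\quad c^2-zq^2=1.
$$
In this notation $K_{n,1}=e^{F(\tau,\sigma)}$, where
$$
F=\min_zE,\qquad E(z,\tau,\sigma)=\frac{\sigma-c}{2q}+\frac{(z+n^2)\tau}{4}-\frac n2\log(4\pi q).
$$

\begin{prop}\label{SphereProp}
For $\tau>0$ and $\sigma\in[-1,1]$, the minimum is attained at a single point $z=z(\tau,\sigma)$, which is the unique solution of
\begin{equation}\label{ContactEqn}
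c-\sigma=nq.
\end{equation}
The function $F$ is smooth on $(0,\infty)\times[-1,1]$ and satisfies $F_\sigma>0$, $F_{\sigma\sigma}<0$ and
\begin{equation}\label{FEqn}
F_\tau=\frac{n^2-z}{4}=(1-\sigma^2)F_\sigma^2-n\sigma F_\sigma.
\end{equation}
In particular, $K_{n,1}$ is non-increasing in $r$ and solves \eqref{HJEqn}.
\end{prop}
\begin{proof}
Differentiating gives $E_z=\frac{q_z}{2q}(h-n)$, where
$$
h=\frac{c-\sigma}{q}=\frac{1+\sigma}{2}\sqrt z\tanh\frac{\sqrt z\tau}{2}+\frac{1-\sigma}{2}\sqrt z\coth\frac{\sqrt z\tau}{2}.
$$
With $j$ running over positive integers, one has the partial fraction expansions
\begin{align*}
\sqrt z\tanh\frac{\sqrt z\tau}{2}&=\frac4\tau\sum_{j\ \mathrm{odd}}\frac{z}{z+\pi^2j^2/\tau^2},\\
\sqrt z\coth\frac{\sqrt z\tau}{2}&=\frac2\tau+\frac4\tau\sum_{j\ \mathrm{even}}\frac{z}{z+\pi^2j^2/\tau^2}.
\end{align*}
Hence $h_z>0$. As $z\downarrow-\pi^2/\tau^2$ these two functions tend to $-\infty$ and $0$ respectively, and as $z\to\infty$ both tend to $\infty$. So $h=n$ has exactly one solution, and this solution minimizes $E$. By the implicit function theorem it is smooth in $(\tau,\sigma)$, with $z_\sigma=(qh_z)^{-1}>0$.

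Since $E_z=0$ at the minimum,
$$
F_\sigma=\frac1{2q}>0,\qquad F_{\sigma\sigma}=-\frac{q_zz_\sigma}{2q^2}<0.
$$
Likewise, using \eqref{ContactEqn},
$$
F_\tau=-\frac z2-\frac{c(\sigma-c)}{2q^2}+\frac{z+n^2}{4}-\frac{nc}{2q}=\frac{n^2-z}{4}.
$$
On the other hand,
$$
(1-\sigma^2)F_\sigma^2-n\sigma F_\sigma=\frac{1-(\sigma+nq)^2+n^2q^2}{4q^2}=\frac{1-c^2+n^2q^2}{4q^2}=\frac{n^2-z}{4}.
$$
This proves \eqref{FEqn}, which is \eqref{HJEqn} written in the variable $\sigma$.
\end{proof}

\begin{lem}\label{AsympLem}
The model kernels have the following properties.
\begin{enumerate}
\item For every $\kappa$, \eqref{GaussEqn} holds with $K_{n,\kappa}(\tau,\rho)$ in place of $K_M$.
\item As $\tau\to\infty$, $K_{n,1}$ converges uniformly to $(\frac{n}{2\pi e})^{n/2}$.
\item There is a constant $C_n$ so that $e^FF_\sigma\leq C_n$ on $(0,\infty)\times[-1,0]$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{ContactEqn}, at $z=z(\tau,\sigma)$ we have
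\begin{equation}\label{FValueEqn}
F=-\frac n2+\frac{(z+n^2)\tau}{4}-\frac n2\log(4\pi q).
\end{equation}

(1) Both $K_{n,\kappa}$ and $G$ are non-increasing in $r$, and $G(\tau,\tau^{1/3})\to0$ as $\tau\downarrow0$. It therefore suffices to show that $K_{n,\kappa}/G\to1$ uniformly for $r\leq\tau^{1/3}$. When $\kappa\leq0$ this follows from the standard short time expansion of the heat kernel. When $\kappa=1$, put $y=z\tau^2$, so that \eqref{ContactEqn} reads
$$
\cosh\sqrt y-\sigma=n\tau\frac{\sinh\sqrt y}{\sqrt y}.
$$
The implicit function theorem at $(y,\tau,\sigma)=(0,0,1)$ and the uniqueness of $z$ give $y=2n\tau-r^2+O((\tau+r^2)^2)$. As $q=\tau(1+O(y))$, \eqref{FValueEqn} becomes
$$
F=\log G(\tau,r)+O\big(\tau^{-1}(\tau+r^2)^2\big).
$$
The error is $O(\tau^{1/3})$ for $r\leq\tau^{1/3}$.

(2) For $z$ near $n^2$ and $\tau$ large, $h=\sqrt z\,(1+O(e^{-\sqrt z\tau}))$ uniformly in $\sigma$. So the solution of $h=n$ satisfies $|\sqrt z-n|\leq e^{-n\tau/2}$ for large $\tau$. The claim follows because, by \eqref{FValueEqn},
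$$
F=-\frac n2+\frac{(\sqrt z-n)^2\tau}{4}-\frac n2\log\frac{2\pi}{n}+o(1).
$$

(3) Concavity and \eqref{FEqn} at $\sigma=-1$ give
$$
F_\sigma\leq F_\sigma(\tau,-1)\leq\frac{n^2+\pi^2\tau^{-2}}{4n}.
$$
For $\tau\geq1$, $e^F$ is bounded by (2). For $\tau\leq1$, the choice $z=0$ gives
\begin{equation}\label{UpperEqn}
e^F\leq C\tau^{-\frac n2}e^{-\frac{1-\sigma}{2\tau}}.
\end{equation}
Together these imply the bound.
\end{proof}

\section{Properties of Huisken weights}
Given an $n$-plane $P$, write $\nabla^\top$ and $\nabla^\perp$ for the components of the gradient tangent and normal to $P$. For a positive function $\Psi=e^f$, define
$$
\cL_P\Psi=\tr_P\nabla^2\Psi+\frac{|\nabla^\perp\Psi|^2}{\Psi}=\Psi\left(\tr_P\nabla^2f+|\nabla f|^2\right),\qquad\cL\Psi=\max_P\cL_P\Psi.
$$
A \emph{supersolution} is a positive $C^2$ function with $\Psi_\tau\geq\cL\Psi$. Equivalently, $\log\Psi$ is a classical supersolution of \eqref{PDE}. The next lemma is the familiar computation behind Huisken's formula; compare \cite{Huisken,Hamilton,IlmanenLectures}.

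\begin{lem}\label{EquivLem}
A positive $C^2$ function satisfies \eqref{W1} if and only if it is a supersolution.
\end{lem}
\begin{proof}
Let $P$ be the tangent plane of $\Sigma_t$. Along the flow, $\frac{d}{dt}\Psi=-\Psi_\tau+\nabla\Psi\cdot\bH$ and $\Delta_{\Sigma_t}\Psi=\tr_P\nabla^2\Psi+\nabla\Psi\cdot\bH$. Integrating by parts and completing the square gives
\begin{equation}\label{IdentityEqn}
\begin{aligned}
\frac{d}{dt}\int_{\Sigma_t}u\Psi&-\int_{\Sigma_t}\Big(\frac{du}{dt}-\Delta_{\Sigma_t}u\Big)\Psi\\
&=-\int_{\Sigma_t}u\left(\Psi\,|\bH-\nabla^\perp\log\Psi|^2+\Psi_\tau-\cL_P\Psi\right).
\end{aligned}
\end{equation}
So supersolutions satisfy \eqref{W1}. Conversely, suppose that $\Psi_\tau<\cL_P\Psi$ at some $(\tau,p)$ for some $P$. Choose an embedded $n$-sphere through $p$ that is tangent to $P$ and has $\bH(p)=\nabla^\perp\log\Psi(\tau,p)$, and let it flow for a short time. If $u$ is a bump function supported near $p$, then \eqref{W1} fails at the initial time.
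\end{proof}

\begin{lem}\label{OperationsLem}
\leavevmode
\begin{enumerate}
\item The operator $\cL$ is positively homogeneous and subadditive, and vanishes on constants.
\item Let $m:\Real^j\to\Real$ be smooth and concave, with $\partial_im\geq0$ and $\sum_i\partial_im=1$. If $e^{f_1},\dots,e^{f_j}$ are supersolutions, then so is $e^{m(f_1,\dots,f_j)}$.
\item If there is a Huisken weight centered at $p_0$, then $K_M$ is the pointwise limit of a locally uniformly bounded sequence of such weights.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) holds because $(v,a)\mapsto|v|^2/a$ is convex and homogeneous of degree one for $a>0$.

For (2), the function $f=m(f_1,\dots,f_j)$ satisfies $f_\tau=\sum\partial_im\,\partial_\tau f_i$, while
$$
\nabla^2f\leq\sum\partial_im\,\nabla^2f_i,\qquad|\nabla f|^2\leq\sum\partial_im\,|\nabla f_i|^2.
$$
Since $\Pn$ is monotone and convex, the claim follows.

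For (3), the open sets $\set{(\tau,p,a):\Psi(\tau,p)<a}$ cover $\set{K_M<a}$, so countably many of them do. Thus $K_M=\inf_ie^{f_i}$ for a sequence of Huisken weights $e^{f_i}$. The functions
\begin{equation}\label{SoftMinEqn}
m_{j,l}(a_1,\dots,a_j)=-\frac1l\log\Big(\frac1j\sum_{i=1}^je^{-la_i}\Big)
\end{equation}
satisfy the hypotheses of (2), and $0\leq m_{j,l}-\min_ia_i\leq l^{-1}\log j$. Hence the functions $\exp m_{j,j}(f_1,\dots,f_j)$ are Huisken weights, are at most $2e^{f_1}$, and converge to $K_M$.
\end{proof}

We now construct weights.

\begin{prop}\label{UpperProp}
Under the hypotheses of Theorem \ref{CompThm}(1), $K_{n,\kappa}(\tau,\rho)$ is a locally uniform limit of Huisken weights. In particular, $K_M\leq K_{n,\kappa}(\tau,\rho)$.
\end{prop}
\begin{proof}
On $B_{R_\kappa}\setminus\set{p_0}$ the function $\rho$ is smooth, and Hessian comparison gives
$$
\nabla^2\rho\geq\ct_\kappa(\rho)(g-d\rho^2).
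$$
For $\kappa\leq0$ we argue as in \cite{BB}. The function $f=\log K_{n,\kappa}(\tau,\rho)$ satisfies
$$
\nabla^2f\leq f_{\rho\rho}\,d\rho^2+\ct_\kappa(\rho)f_\rho\,(g-d\rho^2).
$$
By \eqref{ZhangEqn}, $\Pn(\nabla^2f)\leq f_{\rho\rho}+(n-1)\ct_\kappa(\rho)f_\rho$. So $e^f$ is a supersolution by \eqref{HeatEqn}, and it satisfies \eqref{W2} by Lemma \ref{AsympLem}(1).

For $\kappa>0$, scale so that $\kappa=1$ and let $\sigma=\cos(\min\set{\rho,\pi})$. On $B_\pi$ we have $|\nabla\sigma|^2=1-\sigma^2$ and $\nabla^2\sigma\leq-\sigma g$. It remains to smooth $\sigma$ near $\rho=\pi$. Given $\eta\in(0,1)$, choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\pi-\eta]$, vanishes near $[\pi,\infty)$, and satisfies $|\chi'(r)|(\pi-r)\leq\eta$. This is possible because $(\pi-r)^{-1}$ is not integrable. Then
$$
\sigma_\eta=1-\int_0^\rho\chi(r)\sin r\,dr
$$
is smooth on $M$ and equals $\sigma$ on $B_{\pi-\eta}$. Outside of this ball,
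$$
\sigma\leq\sigma_\eta\leq\min\set{\sigma+\eta,0},\qquad|\nabla\sigma_\eta|^2\leq1-\sigma^2\leq1-\sigma_\eta^2,
$$
and
$$
\nabla^2\sigma_\eta\leq(-\chi\sigma+\eta)g\leq(-\sigma_\eta+2\eta)g.
$$
Let $\Psi=\exp F(\tau,\sigma_\eta)$. As $F_{\sigma\sigma}<0$, we have $\nabla^2\log\Psi\leq F_\sigma\nabla^2\sigma_\eta$. Hence \eqref{FEqn} gives $\cL\Psi\leq\Psi_\tau$ on $B_{\pi-\eta}$. Elsewhere, by Lemma \ref{AsympLem}(3),
$$
\cL\Psi-\Psi_\tau\leq2n\eta\,\Psi F_\sigma\leq2nC_n\eta.
$$
By Lemma \ref{OperationsLem}(1), $\Psi+2nC_n\eta\tau$ is a supersolution. It satisfies \eqref{W2} by Lemma \ref{AsympLem}(1), and it converges to $K_{n,1}(\tau,\rho)$ as $\eta\to0$.
\end{proof}

For lower bounds we adapt the heat kernel comparison of Cheeger and Yau \cite{CY}. A Ricci bound is enough because we are free to choose the plane $P$.

\begin{lem}\label{MaxLem}
Suppose that $R<R_\kappa$ and $\Ric\geq(n+k-1)\kappa g$ on $B_R$. Let $w(\tau,r)$ be continuous on $[\tau_0,\infty)\times[0,R]$ and non-increasing in $r$. Suppose that, for $\tau>\tau_0$ and $|r|<R$, its even extension is a smooth positive solution of \eqref{HeatEqn} or of \eqref{HJEqn}. If a supersolution $\Psi$ satisfies $\Psi\geq w(\tau,\rho)$ where $\tau=\tau_0$ and where $\rho=R$, then it does so on $[\tau_0,\infty)\times B_R$.
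\end{lem}
\begin{proof}
If not, there are $\delta>0$ and $\tau_1$ so that $w(\tau,\rho)-\Psi-\delta\tau$ has a positive maximum $a$ over $[\tau_0,\tau_1]\times\bar B_R$. It is attained at a point $(\tau,p)$ with $\tau>\tau_0$ and $p\in B_R$. The function $\tilde\Psi=\Psi+\delta\tau+a$ touches $w(\tau,\rho)$ from above at this point, and there
\begin{equation}\label{TouchEqn}
w_\tau\geq\tilde\Psi_\tau\geq\delta+\cL\tilde\Psi.
\end{equation}
If $p=p_0$, then $\cL\tilde\Psi\geq nw_{rr}=w_\tau$, a contradiction.

Otherwise, let $\gamma$ be a unit speed minimizing geodesic from $p_0$ to $p$. For small $\epsilon>0$, the function $\rho_\epsilon=\epsilon+\dist(\gamma(\epsilon),\cdot)$ is smooth near $p$ and touches $\rho$ from above at $p$. So $\tilde\Psi$ also touches $w(\tau,\rho_\epsilon)$ from above. At $p$ we have $\Delta\rho_\epsilon\leq(n+k-1)\ct_\kappa(\rho-\epsilon)$. Therefore the $j$ smallest eigenvalues of $\nabla^2\rho_\epsilon$ on $(\nabla\rho_\epsilon)^\perp$ have sum at most $j\ct_\kappa(\rho-\epsilon)$, for each $j\leq n$. Take $P$ to be spanned either by $\nabla\rho_\epsilon$ and the first $n-1$ eigenvectors, or by the first $n$ eigenvectors. Since $w_r\leq0$, this gives
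$$
\cL\tilde\Psi\geq\max\set{w_{rr}+(n-1)\ct_\kappa(\rho-\epsilon)w_r,\ n\ct_\kappa(\rho-\epsilon)w_r+\frac{w_r^2}{w}}.
$$
Letting $\epsilon\to0$ yields $\cL\tilde\Psi\geq w_\tau$, contradicting \eqref{TouchEqn}.
\end{proof}

\begin{prop}\label{LowerProp}
For every $M$ and $p_0$, the function $K_M$ is bounded on $[\tau_0,\infty)\times M$ for each $\tau_0>0$, is locally bounded away from zero, and satisfies \eqref{GaussEqn}. If $\Ric\geq(n+k-1)\kappa g$, then $K_M\geq K_{n,\kappa}(\tau,\rho)$.
\end{prop}
\begin{proof}
Proposition \ref{UpperProp} applies for all large $\kappa$. Together with Lemma \ref{AsympLem}, it gives the boundedness of $K_M$ and the upper bound in \eqref{GaussEqn}.

Let $\Psi$ be a Huisken weight. Fix $R$, and choose $\kappa\leq0$ so that $\Ric\geq(n+k-1)\kappa g$ on $B_R$. Let $D$ be a ball of radius $R$ in the $n$-dimensional space form of curvature $\kappa$. Let $K^R(\tau,r)$ be the Dirichlet heat kernel of $D$ with pole at the center. We claim that
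\begin{equation}\label{DirichletEqn}
\Psi\geq K^R(\tau,\rho)\quad\mbox{on }(0,\infty)\times B_R.
\end{equation}
Let $\zeta:[0,\infty)\to[0,1)$ be smooth, non-increasing, compactly supported and equal to a positive constant near $0$. Put $w_0(r)=\zeta(r/\sqrt{\tau_0})G(\tau_0,r)$. By \eqref{W2}, $\Psi(\tau_0,\cdot)\geq w_0(\rho)$ for small $\tau_0$. Let $w$ solve the heat equation on $D$ with zero boundary values and $w(\tau_0,\cdot)=w_0$. This solution is radial. It satisfies $w_r\leq0$, by the maximum principle applied to the $r$-derivative of \eqref{HeatEqn}, whose zeroth order coefficient $(n-1)\ct_\kappa'$ is non-positive. So $\Psi\geq w(\tau,\rho)$ by Lemma \ref{MaxLem}. As $\tau_0\to0$, $w$ converges to $aK^R$, where
$$
a=\int_{\Real^n}\zeta(|x|)G(1,|x|)\,dx.
$$
Since $a$ may be taken arbitrarily close to $1$, \eqref{DirichletEqn} follows.

As $R$ is arbitrary, $K_M$ is locally bounded away from zero. By the maximum principle, $K_{n,\kappa}-K^R\leq\sup_{s\leq\tau}K_{n,\kappa}(s,R)$ on $D$, and the right side tends to zero with $\tau$. So \eqref{DirichletEqn} and Lemma \ref{AsympLem}(1) give the lower bound in \eqref{GaussEqn} on $B_R$. Outside of $B_R$ this bound holds because $G\to0$ uniformly there.

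Now suppose that $\Ric\geq(n+k-1)\kappa g$ on all of $M$. If $\kappa\leq0$, let $R\to\infty$ in \eqref{DirichletEqn}. If $\kappa>0$, take $\kappa'\in(0,\kappa)$ and $R\in(R_\kappa,R_{\kappa'})$, so that $B_R=M$ by Myers' theorem. Given $\epsilon>0$, \eqref{GaussEqn} and Lemma \ref{AsympLem}(1) show that
$$
(1+\epsilon)\Psi+\epsilon\geq K_{n,\kappa'}(\tau,\rho)
$$
for all small $\tau$. The left side is a supersolution, so Lemma \ref{MaxLem} gives the inequality for all $\tau$. Finally, let $\epsilon\to0$ and $\kappa'\to\kappa$.
\end{proof}

\section{Proofs of Theorems \ref{MainThm} and \ref{CompThm}}
By a Brakke flow we mean a family of Radon measures $\mu_t$, with locally uniformly bounded mass, that has the following properties. For almost every $t$, $\mu_t$ is the weight measure of an integral $n$-varifold whose first variation is represented by a mean curvature vector $\bH$, and $\bH$ is locally square integrable in space-time. Moreover,
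$$
\Big[\int\phi\,d\mu_t\Big]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int\left(\phi_t+\nabla\phi\cdot\bH-\phi|\bH|^2\right)d\mu_t\,dt
$$
for all $t_1<t_2$ and all non-negative $\phi\in C^1_c([t_1,t_2]\times M)$.

By Brakke's theorem \cite[5.8]{Brakke}, $\bH$ is almost everywhere normal to the tangent plane $P$. Let $X$ be a time-dependent $C^1$ vector field that vanishes wherever $\phi$ does. Adding the identity $\int(\Div_PX+X\cdot\bH)\,d\mu_t=0$ and maximizing over $\bH$ gives
\begin{equation}\label{BrakkeEqn}
\Big[\int\phi\,d\mu_t\Big]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int\Big(\phi_t+\Div_PX+\frac{|(\nabla\phi+X)^\perp|^2}{4\phi}\Big)d\mu_t\,dt.
\end{equation}
The quotient is taken to be zero where $\phi=0$.

To build cutoff functions we use the smoothing theorem of Greene and Wu \cite[Section 2]{GW}. It approximates a Lipschitz function uniformly by smooth functions, with arbitrarily small loss in the Lipschitz constant and in a continuous one-sided bound on the Hessian. Under (b), Hessian comparison shows that the Hessian of $\sqrt{1+\rho^2}$ is at most $C\sqrt{1+\rho^2}\,g$ in the support sense. So in this case there is a smooth proper function $r$ on $M$ with
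\begin{equation}\label{ExhaustionEqn}
r\geq1,\qquad|\nabla r|\leq2,\qquad\nabla^2r\leq C_0\,rg.
\end{equation}

\begin{prop}\label{MonProp}
Let $K>0$ be the pointwise limit of a locally uniformly bounded sequence of supersolutions. If (a) or (b) holds, then $\int K(t_0-t,\cdot)\,d\mu_t$ is non-increasing.
\end{prop}
\begin{proof}
Fix $t_1<t_2\leq T'<\min\set{t_0,T}$. Let $\Psi$ be a member of the sequence, regarded as a function of $t=t_0-\tau$. Then $\Psi_t+\cL_P\Psi\leq0$ for every $P$. Since $\Psi$ need not be $\mu_t$-integrable, we localize before passing to the limit.

Suppose first that (b) holds. Let $r$ be as in \eqref{ExhaustionEqn} and set $\psi=(1-e^{nC_0t}r/R)_+^3$. This is a convex non-increasing function of $e^{nC_0t}r$, and so $\psi_t\leq\tr_P\nabla^2\psi$. With $\phi=\psi\Psi$ and $X=\psi\nabla\Psi-\Psi\nabla\psi$, the integrand in \eqref{BrakkeEqn} is
$$
\psi(\Psi_t+\cL_P\Psi)+\Psi(\psi_t-\tr_P\nabla^2\psi)\leq0.
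$$
Thus $\int\psi\Psi\,d\mu_{t_2}\leq\int\psi\Psi\,d\mu_{t_1}$. Let $\Psi\to K$, using dominated convergence, and then let $R\to\infty$, using monotone convergence.

Now suppose that (a) holds. We use a Gaussian cutoff, as in uniqueness theorems for the heat equation \cite{Grigoryan}. No bound on $\nabla\Psi$ is available, so we combine the cutoff with $\Psi$ through a harmonic mean. For a smooth compactly supported $s(t,p)\geq0$, set
$$
\phi=\frac{\Psi s}{\Psi+s},\qquad a=\frac{s^2}{(\Psi+s)^2},\qquad b=\frac{\Psi^2}{(\Psi+s)^2},\qquad X=a\nabla\Psi.
$$
Then $\phi=a\Psi+bs$ and $d\phi=a\,d\Psi+b\,ds$. Where $s>0$, we have
\begin{align*}
\Div_PX&=a\tr_P\nabla^2\Psi+\frac{2s\Psi\,\nabla^\top s\cdot\nabla^\top\Psi-2s^2|\nabla^\top\Psi|^2}{(\Psi+s)^3}\\
&\leq a\tr_P\nabla^2\Psi+b\frac{|\nabla^\top s|^2}{2s}.
\end{align*}
By the Cauchy--Schwarz inequality,
$$
\frac{|(\nabla\phi+X)^\perp|^2}{4\phi}=\frac{|a\nabla^\perp\Psi+\frac12b\nabla^\perp s|^2}{a\Psi+bs}\leq a\frac{|\nabla^\perp\Psi|^2}{\Psi}+b\frac{|\nabla^\perp s|^2}{4s}.
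$$
So the integrand in \eqref{BrakkeEqn} is at most $b\,(s_t+|\nabla s|^2/2s)$ where $s>0$, and $0\leq b\leq1$.

Choose a smooth function $\tilde r$ with $|\nabla\tilde r|\leq1$ and $|\tilde r-\rho/2|<1$. Let $\chi_R=\chi(\tilde r-R)$, where $\chi$ decreases smoothly from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$ and $|\chi'|\leq2$. Let $\delta=1/(64C)$, where $C$ is the constant in (a), and assume for now that $t_2\leq t_1+\delta$. For $A>0$ take
$$
s=A\chi_R^2e^{\xi},\qquad\xi=-\frac{\tilde r^2}{4(t_1+2\delta-t)}.
$$
The integrand in \eqref{BrakkeEqn} vanishes where $s=0$. Elsewhere, since $\xi_t+|\nabla\xi|^2\leq0$,
$$
s_t+\frac{|\nabla s|^2}{2s}\leq Ae^\xi\left(\chi_R^2(\xi_t+|\nabla\xi|^2)+4|\nabla\chi_R|^2\right)\leq4Ae^\xi|\nabla\chi_R|^2.
$$
This bound does not involve $\Psi$. Letting $\Psi\to K$ in \eqref{BrakkeEqn} therefore gives
$$
\int\frac{Ks}{K+s}\,d\mu_{t_2}\leq\int K\,d\mu_{t_1}+16AC\,e^{-8CR^2+C(2R+4)^2}.
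$$
Let $R\to\infty$ and then $A\to\infty$. By monotone convergence, $\int K\,d\mu_{t_2}\leq\int K\,d\mu_{t_1}$. The general case follows by subdividing $[t_1,t_2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
As an infimum of continuous functions, $K_M$ is upper semicontinuous. Its other stated properties are contained in Proposition \ref{LowerProp}. Conditions (a) and (b) do not depend on the choice of $p_0$, so the monotonicity follows from Lemma \ref{OperationsLem}(3) and Proposition \ref{MonProp}. Finally, for $t_1<t_2$, taking $t_0=t_2+\tau$ gives
$$
\int K_M(\tau,\cdot;p_0)\,d\mu_{t_2}\leq\int K_M(\tau+t_2-t_1,\cdot;p_0)\,d\mu_{t_1}\leq\lambda_M[\mu_{t_1}].
$$
Hence $\lambda_M[\mu_{t_2}]\leq\lambda_M[\mu_{t_1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CompThm}]
Item (1) follows from Propositions \ref{UpperProp} and \ref{MonProp}. Item (2) follows from Proposition \ref{LowerProp} and (1).

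For (3), let $\sigma=\cos\rho$ and $\tau=t_0-t$. On the sphere $\nabla^2\sigma=-\sigma g$, so \eqref{IdentityEqn} and \eqref{FEqn} give
$$
\frac{d}{dt}\int_{\Sigma_t}\Phi_M^{t_0,p_0}=-\int_{\Sigma_t}\left(|\bH-F_\sigma\nabla^\perp\sigma|^2+|F_{\sigma\sigma}|\,|\nabla^\top\sigma|^2\right)\Phi_M^{t_0,p_0}.
$$
This vanishes exactly when $\sigma$ is locally constant on $\Sigma_t$ and $\bH=F_\sigma\nabla\sigma$. When $\sigma$ is locally constant, $0=\Delta_{\Sigma_t}\sigma=-n\sigma+\bH\cdot\nabla\sigma$. So the condition on $\bH$ says that each component of $\Sigma_t$ is minimal in its distance sphere and that $(1-\sigma^2)F_\sigma=n\sigma$ on it. By \eqref{FEqn}, the last equation is equivalent to $z=n^2$. By \eqref{ContactEqn}, this means $\sigma=\cosh n\tau-\sinh n\tau=e^{-n\tau}$.
\end{proof}

\section{The equation for $K_M$ and the entropy of minimal submanifolds}
In this section, sub- and supersolutions of \eqref{PDE} are meant in the viscosity sense of \cite{CIL}. They are upper and lower semicontinuous, respectively. We begin with a version of Perron's method.

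\begin{lem}\label{PerronLem}
The function $f=\log K_M$ is a subsolution of \eqref{PDE}, and its lower semicontinuous envelope $f_*$ is a supersolution of \eqref{PDE}.
\end{lem}
\begin{proof}
Since $f$ is a locally bounded infimum of supersolutions of \eqref{PDE}, the second claim is \cite[Lemma 4.2]{CIL}.

Suppose that the first claim fails. Then there are a closed coordinate ball $U\subset(0,\infty)\times M$ and a smooth supersolution $\varphi$ of \eqref{PDE} near $U$ so that $\varphi=f$ at the center of $U$ and $\varphi>f$ elsewhere in $U$. Choose $\delta>0$ with $f<\varphi-3\delta$ on $\partial U$. By compactness, there are finitely many Huisken weights $e^{f_i}$ with $\min_if_i<\varphi-3\delta$ on $\partial U$. Using \eqref{SoftMinEqn} with $l$ large, we obtain a single Huisken weight $e^h$ with $h<\varphi-3\delta$ on $\partial U$.

Let $m(a,b)=\frac12(a+b-\nu(a-b))$, where $\nu$ is smooth and convex and $\nu(x)=|x|$ for $|x|\geq\delta$. Replace $h$ inside $U$ by $m(h,\varphi-2\delta)$. This changes nothing near $\partial U$, so by Lemma \ref{OperationsLem}(2) the result is the logarithm of a Huisken weight. At the center of $U$ it is at most $f-2\delta$, which contradicts the definition of $K_M$.
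\end{proof}

\begin{lem}\label{DoublingLem}
For each compact $\Omega\subset M$ there are $d_0,C_1>0$ with the following property. Let $u$ be a subsolution and $v$ a supersolution of \eqref{PDE}. Let $\beta\geq1$ and $\delta>0$, and let $\alpha(\tau)$ be smooth and positive. Write $d=\dist(x,y)$, and suppose that
\begin{equation}\label{DoubledEqn}
\beta u(\tau,x)-v(\tau,y)-\frac{\alpha(\tau)}{2}d^2-\frac{\delta}{T-\tau}
\end{equation}
has a local maximum at a point with $0<\tau<T$, $x,y\in\Omega$ and $d\leq d_0$. Then at this point
$$
\frac{\delta}{T^2}+\frac{\alpha'}{2}d^2\leq C_1\alpha d^2-(1-\beta^{-1})\alpha^2d^2.
$$
\end{lem}
\begin{proof}
If $d_0$ is small, then $d^2$ is smooth near $(x,y)$. For a unit vector $e\in T_xM$, let $e'\in T_yM$ be its parallel transport along the minimizing geodesic. If $\sec\geq-K_0$ near $\Omega$, where $K_0>0$, the second variation formula bounds the Hessian of $d^2$ in the direction $(e,e')$ from above by $2K_0d^2$; see \cite[Section 3]{AFS}.

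The function $w=\beta u$ is a subsolution of $w_\tau=\Pn(\nabla^2w)+\beta^{-1}|\nabla w|^2$. Apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL} in normal coordinates centered at $x$ and $y$. For every $\epsilon>0$, it provides numbers $a,b$ and symmetric forms $A,B$ with
$$
a-b=\frac{\alpha'}{2}d^2+\frac{\delta}{(T-\tau)^2},\qquad A(e,e)-B(e',e')\leq K_0\alpha d^2+\epsilon
$$
for all unit $e$, and
$$
a\leq\Pn(A)+\beta^{-1}\alpha^2d^2,\qquad b\geq\Pn(B)+\alpha^2d^2.
$$
Subtracting and letting $\epsilon\to0$ gives the claim with $C_1=nK_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PDEThm}]
Let $U$ and $V$ be positive functions that satisfy \eqref{GaussEqn}. Suppose that $\log U$ is a subsolution and $\log V$ is a supersolution of \eqref{PDE}, and that $U$ is bounded away from $\tau=0$. We claim that $U\leq V$. By Lemma \ref{PerronLem} and Proposition \ref{LowerProp}, the claim gives $f\leq f_*$, so that $f$ is a continuous solution. It also gives uniqueness.

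Let $r$ be as in \eqref{ExhaustionEqn}. Then $\cL r\leq\Lambda r$, where $\Lambda=nC_0+4$. For $\epsilon>0$ put
$$
u=\log U,\qquad v=\log\left((1+\epsilon)V+\epsilon e^{\Lambda\tau}r\right).
$$
If a smooth positive $\varphi$ touches $e^v$ from below, then $(\varphi-\epsilon e^{\Lambda\tau}r)/(1+\epsilon)$ touches $V$ from below. So Lemma \ref{OperationsLem}(1) shows that $v$ is a supersolution of \eqref{PDE}.

Suppose that $u>v$ at some point $(\tau_1,p_1)$. By \eqref{GaussEqn}, there is a $\tau_0<\tau_1$ with $u(\tau_0,\cdot)<v(\tau_0,\cdot)$. As $r$ is proper, there is a compact set $\Omega$ so that $u<v$ outside the interior of $\Omega$ for all $\tau\geq\tau_0$. Fix $T>\tau_1$, and take $\delta$ so small that $u-v-\delta/(T-\tau)$ has a positive maximum over $[\tau_0,T)\times\Omega$. All points where it is attained are interior.

Now maximize \eqref{DoubledEqn} over $[\tau_0,T)\times\Omega\times\Omega$, with $\beta=1$ and $\alpha$ constant. As $\alpha\to\infty$, the maximum points satisfy $\alpha d^2\to0$ and accumulate only at maximum points of $u-v-\delta/(T-\tau)$; see \cite[Proposition 3.7]{CIL}. So they are interior for large $\alpha$, and Lemma \ref{DoublingLem} gives $\delta/T^2\leq C_1\alpha d^2\to0$. This contradiction shows that $u\leq v$, and letting $\epsilon\to0$ proves the claim.
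\end{proof}

\begin{rem}\label{ProductRem}
Let $M=\mathbb{H}^m\times\Real^{n-3}$ with $m,n\geq4$, and let $\rho_1,\rho_2$ be the distances in the two factors. As $M$ contains flats, the only kernel available from \cite{BB} is $G$. Consider instead
$$
\Psi=K_{3,-1}(\tau,\rho_1)K_{n-3,0}(\tau,\rho_2)=e^{-\tau}\frac{\rho_1}{\sinh\rho_1}G(\tau,\rho).
$$
With $h=\log K_{3,-1}$, the eigenvalues of $\nabla^2\log\Psi$ are $h_{rr}$, $-\frac1{2\tau}$ and $\coth(\rho_1)h_r$, with multiplicities $1$, $n-3$ and $m-1$. The last is the smallest, by \eqref{ZhangEqn} and because $h_r\leq-\rho_1/2\tau$. Hence $\log\Psi$ solves \eqref{PDE}, and $K_M=\Psi$ by Theorem \ref{PDEThm}.
\end{rem}

Theorem \ref{MinimalThm} depends on the behavior of the kernel at large scales.

\begin{prop}\label{LimitProp}
If $M$ is closed, then $K_M(\tau,\cdot;p_0)$ converges uniformly, as $\tau\to\infty$, to a constant $\vartheta(p_0)>0$.
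\end{prop}
\begin{proof}
Let $f=\log K_M$, and let $S_s$ be the semigroup generated by $\frac{n}{n+k}\Delta$. Since $\Pn(A)\geq\frac{n}{n+k}\tr A$, the maximum principle shows that every Huisken weight satisfies
$$
\log\Psi(\tau+s,\cdot)\geq S_s\log\Psi(\tau,\cdot)\geq S_sf(\tau,\cdot).
$$
Hence $f(\tau+s,\cdot)\geq S_sf(\tau,\cdot)$. Together with Proposition \ref{LowerProp}, this gives a bound $|f|\leq B$ for $\tau\geq1$. It also shows that the mean of $f(\tau,\cdot)$ increases to a limit $a$ and, by letting $s\to\infty$, that $\liminf_{\tau\to\infty}\min_Mf\geq a$. So $f(\tau,\cdot)\to a$ in $L^1$. It remains to prove equicontinuity.

Fix $\beta>1$, and let $\theta=1-\beta^{-1}$. Let $d_0,C_1$ be the constants of Lemma \ref{DoublingLem} for $\Omega=M$. Choose $\alpha_0\geq2C_1/\theta$ with $\alpha_0d_0^2\geq2(\beta+1)B$. For $\tau_0\geq1$, consider \eqref{DoubledEqn} on $(\tau_0,T)\times M\times M$, with
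$$
u=v=f,\qquad T=\tau_0+2,\qquad\alpha(\tau)=\alpha_0+\frac{1}{\theta(\tau-\tau_0)}.
$$
By continuity of $f$, its upper limit as $\tau\downarrow\tau_0$ is at most $(\beta-1)B$, uniformly in $x$ and $y$. If its supremum were larger than this, it would be attained at a point with $d\leq d_0$. That is ruled out by Lemma \ref{DoublingLem}, because
$$
C_1\alpha-\theta\alpha^2\leq-\tfrac12\theta\alpha^2\leq\tfrac12\alpha'.
$$
Take $\tau=\tau_0+1$ and let $\delta\to0$. We find that, for all $\tau\geq2$,
$$
f(\tau,x)-f(\tau,y)\leq2(\beta-1)B+\tfrac12(\alpha_0+\theta^{-1})\dist(x,y)^2.
$$
As $\beta>1$ is arbitrary, the functions $f(\tau,\cdot)$ with $\tau\geq2$ are equicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MinimalThm}]
Set $\vartheta_n(M)=\sup_{p_0}\vartheta(p_0)$. This is finite because Theorem \ref{CompThm}(1) applies at every $p_0$ with a single $\kappa>0$. By Proposition \ref{LimitProp},
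$$
\lim_{\tau\to\infty}\int_\Sigma K_M(\tau,\cdot;p_0)\,dVol_\Sigma=\vartheta(p_0)Vol(\Sigma),
$$
which gives the inequality. If $\Sigma$ is minimal, Theorem \ref{MainThm} applied to the static flow shows that the integral is non-decreasing in $\tau$. It is therefore at most its limit, and equality follows. The value for the sphere comes from Theorem \ref{CompThm}(2) and Lemma \ref{AsympLem}(2).
\end{proof}

\appendix
\section{Elementary properties of $\lambda_M$}

\begin{lem}
Let $\Sigma\subset M$ be a closed $n$-dimensional submanifold. Then $\lambda_M[\Sigma]\geq1$. If $M$ has positive injectivity radius and sectional curvature bounded above, then $\lambda_M[\Sigma]<\infty$.
\end{lem}
\begin{proof}
For the first claim, take $p_0\in\Sigma$, use \eqref{GaussEqn} and let $\tau\to0$. For the second, scale so that Theorem \ref{CompThm}(1) holds with $\kappa=1$ at every point. Then $K_M$ is uniformly bounded for $\tau\geq1$. For $\tau\leq1$, \eqref{UpperEqn} gives $K_M\leq C\tau^{-n/2}e^{-\rho^2/(\pi^2\tau)}+C$. The claim follows because $Vol(\Sigma\cap B_R)\leq C_\Sigma R^n$ for all centers and radii.
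\end{proof}

\begin{lem}
Every round $n$-sphere $\Sigma\subset\mathbb{S}^{n+k}$ has $\lambda_{\mathbb{S}^{n+k}}[\Sigma]=\lambda[\mathbb{S}^n]$.
\end{lem}
\begin{proof}
For great spheres this is Theorem \ref{MinimalThm}. Any other round sphere is a time slice of an ancient flow $\Sigma_t$ of shrinking round spheres, whose volumes tend to $Vol(\mathbb{S}^n)$ as $t\to-\infty$. By Lemma \ref{AsympLem}(2), $\int_{\Sigma_t}\Phi_M^{t_0,p_0}\to\lambda[\mathbb{S}^n]$ as $t\to-\infty$, for every $(t_0,p_0)$. So Theorem \ref{MainThm} bounds the entropy by $\lambda[\mathbb{S}^n]$. When $(t_0,p_0)$ is the extinction point, the integral is constant by Theorem \ref{CompThm}(3), and the bound is attained.
\end{proof}

\end{document}
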